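\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fM}{\mathfrak M}\newcommand{\fL}{\mathfrak L}\newcommand{\fU}{\mathfrak U}\newcommand{\fD}{\mathfrak D}
\newcommand{\sX}{\mathsf X}\newcommand{\sH}{\mathsf H}\newcommand{\sY}{\mathsf Y}\newcommand{\sZ}{\mathsf Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}
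\newcommand{\bu}{\mathbf u}\newcommand{\II}{\mathrm{II}}\newcommand{\tf}{\mathrm{tf}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\img}{im}\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The sequence of symmetry gaps for systems of higher order ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C14, 53A55, 17B66}
\keywords{Symmetry gap problem, systems of ODEs, Cartan geometry}

\begin{abstract}
For systems of $m\ge2$ ODEs of order $n+1\ge3$, Kessy and The found the gap between the two largest point symmetry dimensions. We show that a whole sequence of gaps follows it, about $\sqrt{2m}$ of them for fixed $n$, and we determine both endpoints of each. These gaps contain asymptotically all the missing values. For $m\le n+5$ we list every symmetry dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $m,n\ge2$ and $N:=n+1$. We study smooth systems
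\begin{equation}\label{E:ode}
\bu_{n+1}=\mathbf f(t,\bu,\bu_1,\dots,\bu_n)
\end{equation}
under local point transformations. Here $\bu$ is $\R^m$-valued and $\bu_k$ is its $k$-th derivative. At each point of the equation manifold $\cE$, the germs of infinitesimal symmetries form a Lie algebra. Its dimension is locally constant on a dense open set, which is all of $\cE$ when $\mathbf f$ is analytic. We call the values taken on this set {\sl symmetry dimensions}, and write $\fD=\fD(n,m)$ for the set of symmetry dimensions of all systems \eqref{E:ode}.

The largest element of $\fD$ is $\fM=m^2+Nm+3$. Kessy and The \cite{KT22} proved that the next one is $\fM-2$. This corrected a conjecture from \cite{BLP} and carried the programme of \cite{KrT} over to a non-parabolic geometry. They also found the largest symmetry dimension for each irreducible type of harmonic curvature, and in \cite{KT23} they classified the corresponding C-class models. These results bound the dimension from above. To find further gaps, one also needs lower bounds, and one must control the derivatives of the curvature.

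For $i\ge0$, put
\[
\fL_i:=(m-i)(m+N)=\fM-im-iN-3,\qquad \fU_i:=\fM-im+\delta_i,
\]
where $\delta_i$ is given in Table \ref{T:delta}.

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|}\hline
&i=0&i=1&i=2&i\ge3\text{ odd}&i\ge4\text{ even}\\ \hline\hline
n=2&0&0&2&\binom i2+1&\frac12i^2-1\\
n=4&0&0&1&\binom i2&\frac12i^2-1\\
n\ne2,4&0&-1&1&\binom i2&\frac12i^2-1\\ \hline
\end{array}
\]
\caption{The constants $\delta_i$}\label{T:delta}
\end{table}

\begin{thm}\label{T:gaps}
Let $i\ge0$ and suppose that $\fU_{i+1}+1<\fL_i$, that is, $m\ge iN+\delta_{i+1}+5$. Then $\fU_{i+1}$ and $\fL_i$ are symmetry dimensions, and no integer strictly between them is one.
\end{thm}

For example, if $n\ne2,4$ and $m\ge2N+8$, the first three of these gaps are the open intervals
\[
(\fM-m-1,\ \fM-3),\quad(\fM-2m+1,\ \fM-m-N-3),\quad(\fM-3m+3,\ \fM-2m-2N-3).
\]
Theorem \ref{T:gaps} is an analogue for ODEs of Mann's theorem on the dimensions of isometry groups \cite{Mann}. The next two results describe how much of $\fD$ it determines. From now on, intervals consist of integers.

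\begin{thm}\label{T:list}
Let
\[
\fD':=[\fL_1,\ \fM-m-3]\ \cup\ \{\fM-3,\ \fM-2,\ \fM\}\ \cup\
\begin{cases}\{\fM-m\},&n=2;\\ [\fM-m-2,\ \fM-m],&n=4;\\ \{\fM-m-1\},&n\ne2,4.\end{cases}
\]
Then $\fD'\subset\fD\subset[0,\fU_2]\cup\fD'$ for all $m,n\ge2$. If $m\le n+5$, then $\fD=[0,\fU_2]\cup\fD'$.
\end{thm}

\begin{thm}\label{T:asy}
Fix $n$ and let $m\to\infty$. Then $\fD$ contains every integer from $0$ to $\fM-\sqrt2\,m^{3/2}-O(m^{5/4})$. The set $[0,\fM]\setminus\fD$ has $\frac{2\sqrt2}3m^{3/2}+O(m^{5/4})$ elements, and all but $O(m^{5/4})$ of them lie in the gaps of Theorem \ref{T:gaps}.
\end{thm}

We do not obtain the complete set $\fD$ when $m>n+5$.

As in \cite{KT22}, we use the canonical Cartan connection of the system. Its curvature and the derivatives of the curvature form a family of tensors on $\R^m$ (\S\ref{S:curv}). After multiples of the identity are removed, these tensors have a common kernel of some codimension $a$, and their values span a space of some dimension $b$. We prove that a large symmetry dimension lies in $[\fL_{a+b},\fU_{a+b}]$. To do so we add the tensors one at a time, following Singer's chain of stabilizers \cite{Singer}, and estimate each step (\S\S\ref{S:alg}--\ref{S:bands}). Models are constructed in \S\ref{S:models}, and Theorems \ref{T:list} and \ref{T:asy} are proved in \S\ref{S:rest}.

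\section{The curvature of a system of ODEs}\label{S:curv}

\subsection{The canonical Cartan connection}
Let $W=\R^m$, let $\V_n$ be the space of polynomials in $t$ of degree at most $n$, and let $V=\V_n\otimes W$. The trivial system has symmetry algebra $\g=\fq\ltimes V$, where $\fq=\fsl_2\times\gl(W)$. We use the $\fsl_2$-triple $\sX,\sH,\sY$ with $\sX=\frac d{dt}$ and $\sH t^l=(n-2l)t^l$, and put $\fp=\langle\sH,\sY\rangle\oplus\gl(W)$ and $\g_-=\R\sX\oplus V$.

As in \cite[\S3.1]{KT22}, we give $\sX$, $\sY$ and $t^l\otimes W$ the bi-grades $(-1,0)$, $(1,0)$ and $(l-n,-1)$, and $\g_0=\R\sH\oplus\gl(W)$ the bi-grade $(0,0)$. On bi-grade $(s_1,s_2)$, the element $\sH$ acts by $ns_2-2s_1$. The grading element $\sZ=-\frac12(\sH+(n+2)\,\mathrm{id})$ acts by the {\sl degree} $s_1+s_2$. We call $s_2$ the {\sl $W$-degree}.

A system \eqref{E:ode} has a canonical Cartan geometry $(\cG\to\cE,\omega)$ modelled on $(\g,\fp)$, with the same symmetries \cite{DKM,CDT}. Its curvature function $\kappa:\cG\to\bigwedge^2\g_-^*\otimes\g$ has positive degrees. It takes values in a $\g_0$-submodule $\ker\partial^*$ which meets $\img\partial$ trivially, where $\partial$ is the Lie algebra differential. Write $\nabla_\xi$ for the derivative along $\omega^{-1}(\xi)$, so that $\nabla_A\kappa=-A\cdot\kappa$ for $A\in\fp$. The Bianchi identity \cite[Prop.~1.5.9]{CS} reads
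\begin{equation}\label{E:Bianchi}
\sum_{\rm cyc}\big([\kappa(\xi,\eta),\zeta]+\kappa([\xi,\eta],\zeta)\big)=\sum_{\rm cyc}\big(\kappa(\kappa(\xi,\eta),\zeta)+\nabla_\zeta\kappa(\xi,\eta)\big).
\end{equation}
The left side is $\pm\partial\kappa$. A subscript such as $V$ or $\fq$ will denote a component of the value. The parts of $\kappa$ of $W$-degree $0$, $1$ and $2$ are respectively
\[
\kappa(\sX,V)_V;\qquad \kappa(\sX,V)_\fq\ \text{ and }\ \kappa(V,V)_V;\qquad \kappa(V,V)_\fq.
\]

Let $V^+=\{x\in V:x(0)=0\}$. The vertical distribution of $\cE\to J^0(\R,\R^m)$ is integrable. It is a complement to the direction of the solutions in the subbundle defined by $\fp\oplus\R\sX\oplus V^+$ \cite[\S2.1]{CDT}. So it corresponds to $\fp\oplus\{x+\mu(x)\sX:x\in V^+\}$ for some $\mu:\cG\to(V^+)^*$. The $V$-component of the integrability condition is
\begin{equation}\label{E:int}
\kappa(x,y)_V\equiv\mu(x)\big(\sX y-\kappa(\sX,y)_V\big)-\mu(y)\big(\sX x-\kappa(\sX,x)_V\big)\mod V^+,\qquad x,y\in V^+.
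\end{equation}

We also recall \cite[Ch.~5]{Ol99} that for $0\le k\le n$, the $\fsl_2$-maps $\V_n\otimes\V_n\to\V_{2n-2k}$ are the multiples of the $k$-th {\sl transvectant} $\sum_{l=0}^kc_l\,p^{(l)}q^{(k-l)}$, in which all $c_l\ne0$.

\subsection{Symmetries at a generic point}
Let $\ff$ be the algebra of germs of symmetries at a point near which $d:=\dim\ff$ is constant. Evaluation of $\omega$ at a point $u$ of the fibre embeds $\ff$ as a subspace $\ff(u)\subset\g$. This subspace is stable under the isotropy algebra $\ff^0=\ff(u)\cap\fp$ \cite[Prop.~2.7]{KT22}. Put
\[
\fh:=\ff^0\cap\gl(W),\qquad\iota:=\dim\ff^0/\fh\le2.
\]
Then
\begin{equation}\label{E:d}
d\le1+Nm+\dim\fh+\iota,
\end{equation}
with equality exactly when the orbit is open. In that case $\sY\in\ff^0$ implies $\sH\in\ff^0$, since $\ff(u)$ contains an element of $\sX+\fp$.

We may move the point and shrink its neighbourhood freely. By \cite[Thm.~2]{Pec}, we may therefore assume that $\ff(u)$ consists of all $A\in\g$ such that $\nabla_A$ annihilates $\kappa$ and its iterated derivatives at $u$. We may also assume that nearby orbits have the same dimension. The isotropy then acts trivially on the normal space of the orbit:
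\begin{equation}\label{E:normal}
[\ff^0,\g]\subset\ff(u)+\fp.
\end{equation}

\subsection{Components of the curvature}
Using the bases $\sX,\sH,\sY$ and $t^l$, we split $\kappa$ and its iterated derivatives along $\g_-$ into {\sl components}. These are $\GL(W)$-equivariant functions whose values are multilinear maps $W^s\to\R$ or $W^s\to W$. A value in $\gl(W)$ accounts for one argument, and $s\ge1$ for all $W$-valued components. Derivatives along $\fp$ act algebraically, so $\fh$ is the annihilator in $\gl(W)$ of all components at $u$.

A tensor is of {\sl trace type} if it is scalar-valued or has the form $\sum_j\sigma_j(x_1,\dots,\widehat{x_j},\dots,x_s)\,x_j$. The trace-free tensors form a complement to those of trace type, and the two have no irreducible $\GL(W)$-constituent in common. Let $\kappa^{\tf}$ be the trace-free part of $\kappa$.

The next two lemmas overlap with the cohomology computations of \cite{DM,Med}. We prove them directly, for the reason given in Remark \ref{R:V}. Let $\partial_V$ be the differential of the abelian algebra $V$.

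\begin{lem}\label{L:Sp}
\begin{enumerate}
\item[(a)] $\partial_V$ is injective on $V^*\otimes\gl(W)$ and on $\bigwedge^2V^*\otimes\gl(W)$.
\item[(b)] Let $m\ge3$ and $0\ne R\in\bigwedge^2V^*\otimes\fq$, with $\partial_VR=0$. Then $n=2$, and the $\fsl_2$-part $R'$ of $R$ is non-zero and symmetric in its $W$-arguments.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Evaluate on two or three vectors $p_j\otimes w_j$ with linearly independent $p_j$. The terms lie in the independent subspaces $p_j\otimes W$, so each one vanishes.

(b) Take $x=p\otimes w_1$, $y=q\otimes w_2$ and $z=s\otimes w_3$, with $w_3\notin\langle w_1,w_2\rangle$. Apply to $\sum_{\rm cyc}R(x,y)z=0$ a covector that kills $w_1,w_2$ but not $w_3$. This gives $R'(x,y)s\in\langle p,q,s\rangle$ for all $s$. Hence $R'(x,y)-c$ has image in $\langle p,q\rangle$ for some scalar $c$. The eigenspaces on $\V_n$ of a non-zero element of $\fsl_2$ are lines. So $R'=0$ if $n\ge3$. If $n=2$, we get $R'(p\otimes w_1,p\otimes w_2)=0$, which is the stated symmetry. Finally $R'\ne0$ by (a).
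\end{proof}

The components of $\kappa$ and of its first derivatives that have at most two arguments will be called {\sl basic}. The only non-basic components of $\kappa$ come from $\kappa(V,V)_{\gl(W)}$. By Lemma \ref{L:Sp}(a), the $V$-component of \eqref{E:Bianchi} on $V\times V\times V$ expresses them through basic components and their derivatives. Thus $\fh$ is the annihilator of the basic components and their iterated derivatives.

We say that the system is of {\sl type I} if $\kappa^{\tf}\not\equiv0$, and of {\sl type II} otherwise.

\begin{lem}\label{L:first}
Let $m\ge3$.
\begin{enumerate}
\item[(a)] In type I, there is $\tau\not\equiv0$ with $\nabla_\sY\tau\equiv0$ which is either a component $W\to W$ of $\kappa^{\tf}$ of bi-grade $(s,0)$ with $s\ge1$, or the symmetric part of a component $W\times W\to W$ of $\kappa^{\tf}$ of bi-grade $(1,1)$.
\item[(b)] Suppose that the $W$-degree $1$ part of $\kappa$ vanishes identically and the $W$-degree $2$ part does not. Then $n=2$, and some component of $\kappa$ is a bilinear form with non-zero symmetric part.
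\end{enumerate}
\end{lem}

\begin{proof}
(b) By \eqref{E:Bianchi}, the lowest degree term of $\kappa(V,V)_\fq$ is $\partial_V$-closed. Apply Lemma \ref{L:Sp}(b).

(a) The element $\sY$ commutes with $\gl(W)$ and raises degrees. So if $\kappa^{\tf}$ has a part of $W$-degree $0$, a component of lowest degree in that part will do. Suppose that it has none. Let $\phi$ be a non-zero value of the lowest degree term of $\kappa^{\tf}$. In that degree, the right side of \eqref{E:Bianchi} involves only terms of $\kappa$ of lower degree, so it is of trace type. Hence $\partial\phi=0$.

By Lemma \ref{L:Sp}(a), $\phi$ has no part of $W$-degree $2$. Thus $\phi=\sX^*\wedge\phi_1+\phi_2$, with $\phi_1\in V^*\otimes\gl(W)$, $\phi_2\in\bigwedge^2V^*\otimes V$ and $\sX\cdot\phi_2=\partial_V\phi_1$. Since $\kappa(\sX,V)_V$ is of trace type, \eqref{E:int} gives $\phi_2(V^+,V^+)\subset V^+$.

Write $\phi_2=\partial_V\psi+\phi'$, where $\psi\in V^*\otimes\gl(W)$ and $\phi'$ lies in a fixed $\fq$-invariant complement of $\partial_V(V^*\otimes\gl(W))$. Then $\sX\cdot\phi'=0$ and $\phi'(V^+,V^+)\subset V^+$. If $\phi'=0$, then $\phi=\partial\psi$ by Lemma \ref{L:Sp}(a), which contradicts normality. So $\phi'\ne0$.

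Let $\phi'$ have bi-grade $(n-k,1)$, so that $k\le n$. Then $\phi'(x,y)(0)$ is a sum of terms bilinear in $x^{(j)}(0)$ and $y^{(k-j)}(0)$, and only $j=0$ and $j=k$ can occur. By $\sX$-invariance,
\[
\phi'(x,y)=C(x,y^{(k)})-C(y,x^{(k)})
\]
for a bilinear map $C:W\times W\to W$. If $k=n$, this lies in $\partial_V(V^*\otimes\gl(W))$, so $k<n$. The values must be polynomials of degree at most $n$. Taking $x=t^nw$ and $y=t^lw'$ with $k<l\le n$, we get
\[
\tfrac{l!}{(l-k)!}\,C(w,w')=\tfrac{n!}{(n-k)!}\,C(w',w).
\]
For $l=n$ this says that $C$ is symmetric, and so $k\ne0$. If $k<n-1$, then $l=n-1$ gives $C=0$. Hence $k=n-1$, and $\phi$ has bi-grade $(1,1)$ and a non-zero symmetric part.
\end{proof}

In type I, we choose $u$ with $\tau(u)\ne0$. Since $[\nabla_\sY,\nabla_\sX]=-\nabla_\sH$, we have
\begin{equation}\label{E:YX}
\nabla_\sY\nabla_\sX\tau=c\,\tau,\qquad\text{where $c\ne0$ unless $\tau$ is bilinear and $n=2$.}
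\end{equation}

\section{Algebraic bounds on stabilizers}\label{S:alg}

Let $U$ be a vector space and $\fk\subset\gl(U)$ a linear subspace. For subspaces $K,O\subset U$, put $a=\codim K$, $b=\dim O$, and
\[
\fk(K,O):=\{A\in\fk:AU\subset K,\ AO=0\},\qquad\Psi(K,O):=\dim\fk(K,O)+\tbinom a2+\tbinom b2.
\]
A {\sl step} replaces $(K,O)$ by $(K',O')$, where $K'\subset K$ has codimension $\alpha$ and $O\subset O'$ has codimension $\beta$. Its {\sl loss} is $\dim\fk(K,O)/\fk(K',O')$, and its {\sl gain} is
\[
\Psi(K',O')-\Psi(K,O)=\alpha a+\tbinom\alpha2+\beta b+\tbinom\beta2-\text{loss}.
\]
Gains add up along consecutive steps. The kernel of a tensor $\tau$ consists of the vectors that insert trivially in every argument. {\sl Adding $\tau$} is the step in which $K'=K\cap\ker\tau$ and $O'$ is spanned by $O$ and the vector values of $\tau$.

\begin{lem}\label{L:B}
Let $a\ge1$. Let $B$ be a bilinear form on $U\times K$ such that $B(Aw,k)+B(w,Ak)=0$ for all $A\in\fk(K,O)$. Then there is a step $(K,O)\to(K',O)$ of non-negative gain with $B(U,K')=0$, in which $K'$ contains every $k\in K$ with $B(U,k)=B(k,K)=0$.
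\end{lem}

\begin{proof}
First pass from $K$ to the radical $K_0$ of the symmetric part of $B|_{K\times K}$. Modulo $K_0$, each $A$ is determined by an element of $\mathfrak{so}(K/K_0)$ and by its values on a complement of $K$. So this step has non-negative gain, and we may assume that $B|_{K\times K}$ is skew.

Let $K_1$ be the radical of this skew form, $\alpha_1=\dim K/K_1$, and $K'=\{k\in K:B(U,k)=0\}\subset K_1$. Each $A$ induces an element of $\mathfrak{sp}(K/K_1)$.

Suppose $K'=K_1$. If the induced element is zero, then $B(Aw,k)=-B(w,Ak)=0$, so $AU\subset K'$. The loss is thus at most $\binom{\alpha+1}2\le\binom\alpha2+\alpha a$.

Suppose $K'\ne K_1$, so that $\alpha_1<\alpha$. The elements with $AU\subset K_1$ have codimension at most $\binom{\alpha_1+1}2+\alpha_1a$. They satisfy $B(w,Ak)=0$, so $AK\subset K'$, and modulo $K'$ they depend on at most $(\alpha-\alpha_1)a$ parameters. Again the loss is at most $\binom\alpha2+\alpha a$.
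\end{proof}

\begin{lem}\label{L:add}
Let $\tau$ be a covector, an endomorphism, or a symmetric or skew bilinear map with values in $\R$ or $U$. Suppose that $\fk(K,O)$ annihilates $\tau$, and let $\gamma$ be the gain of adding $\tau$.
\begin{enumerate}
\item[(a)] Let $a=b=0$. Then $\gamma\ge0$ for a covector or a symmetric form, $\gamma\ge-\rho$ for an endomorphism of rank $\rho$, and $\gamma\ge-1$ for a symmetric $U$-valued map.
\item[(b)] Let $a\ge1$, and let $b\ge1$ if $\tau$ is $U$-valued. Then $\gamma\ge0$. If the step is non-trivial, then $\gamma\ge\min(a,b)-1$, and $\gamma\ge\min(a,b)$ unless $\tau$ is skew.
\end{enumerate}
\end{lem}

\begin{proof}
For a covector the loss is zero. For an endomorphism, $\tau A=A\tau$ has values in the $\alpha$-dimensional space $\tau(K)$ and vanishes on $\tau^{-1}(O)$, which has codimension $\beta$. It is zero only if $A\in\fk(K',O')$. So the loss is at most $\alpha\beta$, and $\gamma\ge\alpha a+\beta b-\min(\alpha,\beta)$. This proves both claims in these two cases.

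Now let $\tau$ be bilinear, with $e=0$ if it is symmetric and $e=1$ if it is skew. Suppose that $A$ has values in $K$ and annihilates a scalar form $Q$ of the same symmetry. Then $Q(A\cdot,\cdot)$ lies in $\bigwedge^2Q(K,\cdot)$ if $e=0$, and in $S^2Q(K,\cdot)$ if $e=1$. It is zero only if $AU\subset\ker Q$. So, with $\alpha=\dim Q(K,\cdot)$,
\begin{equation}\label{E:Q}
\text{such $A$ depend on at most $\tbinom{\alpha+e}2$ parameters modulo $K\cap\ker Q$.}
\end{equation}
Adding $Q$ therefore gains at least $\alpha(a-e)$. This settles the case $\beta=0$, where we add the scalar components of $\tau$ one by one.

Let $\beta\ge1$. The space of forms $I=\{\lambda\circ\tau:\lambda\in U^*,\ \lambda|_O=0\}$ has dimension $\beta$ and is preserved by $\fk(K,O)$. Choose a basis $Q_1,\dots,Q_\beta$ such that the spaces $K_s=K\cap\ker Q_1\cap\dots\cap\ker Q_s$ decrease strictly for $s\le s_0$ and are constant afterwards. Put $\alpha_s=\dim K_{s-1}/K_s$ and $a_s=\codim K_{s-1}$.

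The elements of $\fk(K,O)$ that preserve the flag of this basis have codimension at most $\binom\beta2$. For these, $A\cdot Q_s$ lies in a space of dimension $s$. By \eqref{E:Q}, the loss from $(K,O)$ to $(K_\beta,O)$ is at most
\[
\tbinom\beta2+\sum_{s\le s_0}\Big(s+\tbinom{\alpha_s+e}2\Big).
\]

For $A\in\fk(K_\beta,O)$ and any $\lambda\in U^*$, the form $A\cdot(\lambda\circ\tau)$ lies in $I$, and so it vanishes on $U\times K_\beta$. In case (b), Lemma \ref{L:B} applied to the forms $\lambda\circ\tau$ thus leads from $K_\beta$ to $K'$ with non-negative gain. In case (a), $K_\beta=K'$ already. Since $\fk(K',O)=\fk(K',O')$, we obtain
\[
\gamma\ge\beta b+\sum_{s\le s_0}\big(\alpha_s(a_s-e)-s\big).
\]
In case (b) we have $a_s\ge a+s-1$, so $\gamma\ge\beta b+s_0(a-1-e)$, which suffices. In case (a), if $\beta\ge2$ we may choose $Q_1$ of rank at least two. Then $a_s\ge s$ for $2\le s\le s_0$, and $\gamma\ge-1$.
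\end{proof}

\section{Bounds on symmetry dimensions}\label{S:bands}

The aim of this section is the following result.

\begin{thm}\label{T:bands}
Suppose either that $m\ge3$ and the system is of type II, or that $m\ge4$ and $d\ge\fM-m^2/4$. Then $\fL_i\le d\le\fU_i$ for some $i\le m$. In type II, moreover, $d\le\fM-im+\binom i2$, and if $i=1$ then $\fh=\Hom(W,K)$ for a hyperplane $K\subset W$.
\end{thm}

\subsection{A block in the isotropy}

\begin{lem}\label{L:sl}
Let $m\ge4$, $\kappa(u)\ne0$ and $d\ge\fM-m^2/4$. Then there is a splitting $W=W'\oplus U$ with $\dim W'>m/2$ and $\fsl(W')\subset\fh$.
\end{lem}

\begin{proof}
Let $\fl\subset\gl(W)$ be spanned by the identity and the projection of $\ff^0$. The algebra $\langle\sH,\sY\rangle\oplus\fl$ contains $\ff^0$ and $\sZ$, while $\sZ\notin\ff^0$. Hence
\[
\dim\fl\ge\dim\ff^0-1\ge m^2+1-(\fM-d)>\tfrac34m^2.
\]
Let the composition factors of $W_\C$ under $\fl_\C$ have dimensions $m_j$, and let $\fl_j$ be the algebras induced on them. Then $\dim\fl\le\frac12m^2+\sum_j(\dim\fl_j-\frac12m_j^2)$.

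By Dynkin's classification \cite{Dy}, a proper irreducible subalgebra of $\fsl_k(\C)$ has dimension at most $k(k+1)/2$. So the $j$-th summand is at most $m_j$ if $\fl_j\not\supset\fsl_{m_j}$, and it is always at most $m_j^2/2$. The summands cannot all be at most $m_jm/4$. Therefore some $\fl_j$ contains $\fsl_r$, where $r=m_j>m/2$.

The complexification of a Levi subalgebra of $\fl$ thus has an ideal $\fsl_r(\C)$. This ideal acts trivially on the other factors, whose dimensions are less than $r$. It is unique, so it is the complexification of some $\fsl(W')$. Finally, $\fh$ is an ideal of $\fl$ with solvable quotient, so it contains $\fsl(W')$.
\end{proof}

Suppose that $W=W'\oplus U$, with $\dim W'\ge3$ and $\fsl(W')\subset\fh$. We identify $U^*$ with the annihilator of $W'$. Let $\cG'$ be the orbit of $u$ under the local flows of the fields $\omega^{-1}(\xi)$, $\xi\in\R\sX\oplus(\V_n\otimes U)$. It is an immersed submanifold to which these fields are tangent \cite{Su}.

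\begin{lem}\label{L:gl}
At each point of $\cG'$ we have $\gl(W')\subset\fh$. Moreover, there are $\lambda_l\in U^*$ such that $\nabla_{t^l\otimes w}\tau=(\lambda_l\otimes w)\cdot\tau$ for all $w\in W'$ and all components $\tau$.
\end{lem}

\begin{proof}
A symmetry $\eta$ satisfies $\nabla_\xi\,\omega(\eta)=[\omega(\eta),\xi]-\kappa(\omega(\eta),\xi)$. For the above $\xi$, each $A\in\fsl(W')$ is a constant solution of this equation. So $\fsl(W')\subset\fh$ along $\cG'$.

By \eqref{E:normal}, $\V_n\otimes W'\subset\ff(u)+\fp$. Lift $\V_n\otimes W'$ to $\ff(u)$ equivariantly under $\fsl(W')$. The isotypic component of $W'$ in $\fp$ is $\Hom(U,W')$, so the lift has the form $t^l\otimes w+\lambda_l\otimes w$. This proves the formula.

An $\fsl(W')$-invariant tensor with at most two arguments is $\gl(W')$-invariant, because $\dim W'\ge3$. So the basic components are $\gl(W')$-invariant on $\cG'$. This property is inherited by derivatives along $\cG'$. By the formula, it is also inherited by derivatives along $\V_n\otimes W'$. Induction on the order completes the proof.
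\end{proof}

\subsection{Reduced tensors}
In type I, take $W'$ from Lemma \ref{L:sl}. A scalar-valued $\gl(W')$-invariant tensor is a tensor on $U$. A $W$-valued one is uniquely of the form
\[
\tau^\circ(x_1,\dots,x_s)+\sum_j\sigma_j(x_1,\dots,\widehat{x_j},\dots,x_s)\,x_j,
\]
where $\tau^\circ$ is a $U$-valued tensor on $U$ and the $\sigma_j$ are scalar-valued tensors on $U$. It is of trace type exactly when $\tau^\circ=0$. Let $\cT_\nu$ be the family of tensors on $U$ obtained in this way from the derivatives of order at most $\nu$ of the basic components.

In type II, put $W'=0$, $U=W$ and $\cG'=\cG$. Let $\cT_0$ consist of the scalar-valued basic components and the coefficients $\sigma_j$ of the other basic components. Let $\cT_\nu$ consist of their derivatives of order at most $\nu$.

In both types, $\cT_{\nu+1}$ is obtained from $\cT_\nu$ by adjoining, for each $\tau\in\cT_\nu$, the tensors
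\begin{equation}\label{E:new}
\nabla_\sX\tau,\qquad\tau_l(w;x):=\nabla_{t^l\otimes w}\tau(x)-\lambda_l(\tau(x))\,w\quad(w\in U),\qquad\lambda_l\circ\tau.
\end{equation}
This follows from Lemma \ref{L:gl}. The terms with $\lambda_l$ occur only when $\tau$ is $U$-valued.

Let $K_\nu\subset U$ be the common kernel of $\cT_\nu$, and let $O_\nu\subset U$ be the span of its vector values. By Baire's theorem, after moving $u$ slightly in $\cG'$, all these spaces have constant dimension near $u$ in $\cG'$. Let $(K,O)$ be the limit of $(K_\nu,O_\nu)$, and put
\[
a=\dim U/K,\qquad b=\dim O,\qquad i=a+b.
\]
In type II we have $b=0$. In type I we have $a,b\ge1$ and $\dim U<m/2$. So $i\le m$ in both types.

The algebra $\fk:=\fh\cap\gl(U)$ is the annihilator of all the $\cT_\nu$, and so $\fk(K,O)=\Hom(U/O,K)$. For $w\in W'$ and $\lambda\in U^*$, the element $\lambda\otimes w$ sends a component to $(\lambda\circ\tau^\circ)\,w$. For $k\in U$ and $0\ne\lambda'\in W'^*$, the element $\lambda'\otimes k$ annihilates a component exactly when $k$ lies in the kernels of its reduced tensors; to see this, evaluate with one, and then two, arguments in $W'$. Hence
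\[
\fh=\gl(W')\oplus\Hom(U/O,W')\oplus\Hom(W',K)\oplus\fk\ \supset\ \Hom(W/O,\,W'\oplus K).
\]
By \eqref{E:normal}, $\ff(u)+\fp$ contains $\V_n\otimes(W'\oplus K)$. This gives the lower bound
\[
d\ge(m-a)(m-b)+N(m-a)\ge\fL_i.
\]
Let $\Gamma:=\Psi(K,O)-\Psi(U,0)$ be the total gain. Then $\dim\fh=m^2-im+\binom i2-\Gamma$, and \eqref{E:d} becomes
\begin{equation}\label{E:up}
d\le\fM-im+\tbinom i2-\Gamma+\iota-2.
\end{equation}

\subsection{Derivatives of the curvature}
Differentiating local sections of $K_\nu$ along $\sX$ and along $t^l\otimes U$ defines maps
\[
\II_\sX:K_\nu\to U/K_\nu,\qquad\II_l:U\times K_\nu\to U/K_\nu.
\]
For $\tau\in\cT_\nu$ and $k\in K_\nu$, differentiation of $\tau(\dots,k,\dots)=0$ gives
\begin{equation}\label{E:II}
\nabla_\sX\tau(\dots,k,\dots)=-\tau(\dots,\II_\sX k,\dots),\qquad\tau_l(w;\dots,k,\dots)=-\tau(\dots,\II_l(w,k),\dots).
\end{equation}

\begin{lem}\label{L:der}
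In type I, assume that $O_\nu\ne0$. Then the step from $(K_\nu,O_\nu)$ to $(K_{\nu+1},O_{\nu+1})$ has non-negative gain. If the step is non-trivial and all the maps $\II_\sX,\II_l$ vanish, then the gain is at least $\min(\codim K_\nu,\dim O_\nu)$.
\end{lem}

\begin{proof}
Let $A\in\fk(K_\nu,O_\nu)$. It annihilates the tensors \eqref{E:new}. By \eqref{E:II}, $\nabla_\sX\tau$ and $\tau_l(w;\cdot)$ have values in $O_\nu$ (if $U$-valued) when one argument lies in $K_\nu$, and they vanish when two do. Therefore
\[
\II_l(Aw,k)+\II_l(w,Ak)=0,\qquad\II_\sX(Ak)=0.
\]
Apply Lemma \ref{L:B} in turn to the scalar components of the $\II_l$ and of $\lambda\otimes\II_\sX$, where $\lambda$ is a non-zero covector vanishing on $K_\nu$. (If $K_\nu=U$, there is nothing to do.) With non-negative gain, we reach a space $K_*$ with $\II_l(U,K_*)=0$ and $\II_\sX K_*=0$. By \eqref{E:II}, $K_*\supset K_{\nu+1}$.

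Now let $A\in\fk(K_*,O_\nu)$. By \eqref{E:II}, vectors of $K_*$ insert trivially in $\nabla_\sX\tau$ and in $\tau_l(w;\cdot)$. So $A$ kills the vector values of $\nabla_\sX\tau$, and we can adjoin these values to $O_\nu$ without loss. Also, for each fixed $x$, the element $A$ annihilates the covector or endomorphism $\tau_l(\cdot\,;x)$. Adding these leads to $(K_{\nu+1},O_{\nu+1})$, and Lemma \ref{L:add} gives both claims.
\end{proof}

\subsection{Proof of Theorem \ref{T:bands}}
It remains to bound $\Gamma$. We first add the members of $\cT_0$, with each bilinear one split into its symmetric and skew parts. Then we apply Lemma \ref{L:der} for each $\nu$. Only the choice of the first tensor needs care.

\smallskip\noindent{\em Type II.} If $K_0\ne U$, then by Lemma \ref{L:first}(b) we can choose $u$ so that the first tensor is a non-zero covector or symmetric form. All gains are then non-negative, so $\Gamma\ge0$ and $d\le\fM-im+\binom i2$. This proves the theorem unless $i=1$.

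Let $i=1$. Then $\dim\fh\le m^2-m$, so $\fh=\Hom(W,K)$, where $K=\ker\lambda$ for some $\lambda\in W^*$. We must exclude $d=\fM-m$ when $n\ne2,4$. In that case $\iota=2$ and the orbit is open. The algebra $\ff^0$ contains elements $\sH+A_1$ and $\sY+A_0$, with $A_0,A_1\in\gl(W)$ normalizing $\fh$. They preserve $K$, so $[A_1,A_0]\in\fh$. Hence $\sY\in\ff^0$, and then $\sH\in\ff^0$.

Now $\sH$ has negative weights on $\sX^*\otimes V^*\otimes V$ in positive degrees, and also on the $\sY$-invariant vectors of $\sX^*\otimes V^*\otimes\fq$. So $\kappa(\sX,\cdot)=0$ at $u$. Next,
\[
\kappa(p\otimes w,\ q\otimes w')_V=\lambda(w)\,Q(p,q)\otimes w'-\lambda(w')\,Q(q,p)\otimes w
\]
for an $\fsl_2$-map $Q:\V_n\otimes\V_n\to\V_n$. If $n$ is odd, then $Q=0$. If $n$ is even, then $Q$ is a multiple of the transvectant of order $n/2\ge3$. But \eqref{E:int} with $\lambda(w)=1$ and $0\ne w'\in K$ shows that $Q(t,t^{n/2-1})$ vanishes at $0$. So again $Q=0$.

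The parts of $\kappa$ of $W$-degree $0$ and $1$ thus vanish at $u$, and by homogeneity they vanish identically. Lemma \ref{L:first}(b) gives $\kappa\equiv0$, which contradicts $i=1$.

\smallskip\noindent{\em Type I.} Begin with $\tau^\circ\ne0$, where $\tau$ is given by Lemma \ref{L:first}(a). Call the resulting pair $(K^1,O^1)$. All later gains are non-negative. If $\tau$ is bilinear, then $\Gamma\ge-1$.

If $\tau^\circ$ is an endomorphism of rank $\rho$, the first gain is at least $-\rho$. We claim that the next non-trivial step, if there is one, gains at least $\rho-1$. For a step within $\cT_0$, this is Lemma \ref{L:add}(b). Otherwise the step starts from $K_\nu=\ker\tau^\circ$. The first derivatives of $\tau$ are basic, so for $\tau^\circ$ the left sides of \eqref{E:II} vanish. Hence $\II_\sX=\II_l=0$, and Lemma \ref{L:der} proves the claim. We have shown that
\begin{equation}\label{E:alt}
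\Gamma\ge-1,\qquad\text{or}\qquad a=b=\rho\ \text{ and }\ \Gamma\ge-\rho.
\end{equation}

Suppose that $\iota=2$ and that $c\ne0$ in \eqref{E:YX}. We claim that the bounds \eqref{E:alt} then improve by one. Since $\gl(W')\subset\ff^0$, there is $A_0\in\gl(U)$ with $\sY+A_0\in\ff^0$. By \eqref{E:YX}, $A_0$ annihilates $\tau^\circ$ but not $\nabla_\sX\tau^\circ$. Add $\nabla_\sX\tau^\circ$ as the second tensor.

If this step is non-trivial, then by Lemma \ref{L:add}(b) it gains at least $\rho$ in the linear case and at least $1$ in the bilinear case. So $\Gamma\ge0$. If it is trivial, then $\fk+\Hom(U/O^1,K^1)$ annihilates $\nabla_\sX\tau^\circ$, so it is a proper subspace of the annihilator of $\tau^\circ$ in $\gl(U)$. Lemma \ref{L:add}(a), applied to that annihilator, shows that the first gain for $\fk$ exceeds the earlier bound by at least one. This proves the claim.

By \eqref{E:up}, $d-(\fM-im)$ is therefore at most one of the following:
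\[
\tbinom i2;\qquad\tbinom i2+1\ \text{ with }n=2;\qquad\tbinom{2\rho}2+\rho-1=\tfrac12i^2-1\ \text{ with }i=2\rho.
\]
As $i\ge2$, each of these is at most $\delta_i$. \qed

\section{Realization of symmetry dimensions}\label{S:models}

\subsection{The upper endpoints}
The Wilczynski invariant $\mathcal W_N$ and the trace-free part of $\partial^2\mathbf f/\partial\bu_n^2$ are parts of the harmonic curvature, of bi-grades $(N,0)$ and $(1,1)$ \cite[\S4]{KT22}. If $\phi\ne0$ is the value of such a part, then \cite[Thm.~2.11]{KT22} gives
\begin{equation}\label{E:KT}
d\le1+Nm+\dim\mathfrak{ann}_{\g_0}(\phi)+\epsilon,
\end{equation}
where $\epsilon=1$ if $\sH\cdot\phi=0$ and $\epsilon=0$ otherwise. For $\rho=1$, the two models below appear in \cite{KT22}.

\begin{prop}\label{P:U}
If $2\le i\le m$, then $\fU_i\in\fD$. Also $\fM-2m+1\in\fD$.
\end{prop}

\begin{proof}
Consider $\bu_N=T\bu$, where $T$ is a constant matrix of rank $\rho$ with $T^2=0$. Its symmetries include the $Nm$ translations by solutions, $\partial_t$, the centralizer of $T$, and a field $t\partial_t+(A\bu)\partial_\bu$ with $[A,T]=NT$. The centralizer has dimension $(m-\rho)^2+\rho^2$. This attains \eqref{E:KT} for $\phi=T$. So $d=\fM-im+\frac12i^2-1$ with $i=2\rho$.

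Next write $\bu=(y,w,v)\in\R\times\R^\rho\times\R^{m-\rho-1}$ and consider
\[
y_N=|w_n|^2,\qquad w_N=0,\qquad v_N=0.
\]
Let $z$ range over $y$ and the $v^\alpha$, let $z'$ range over the $w^\alpha$ and $v^\alpha$, and let $p\in\V_n$. The symmetries include the rotations of $w$ and the fields
\[
\partial_t,\quad p\,\partial_z,\quad p\,\partial_{w^\alpha}+\tfrac2Np^{(n-1)}w^\alpha\partial_y,\quad z'\partial_z,\quad w\partial_w+2y\partial_y,\quad t\partial_t+(1-n)y\partial_y.
\]
For $n=2$ they also include $3t^2\partial_t+6t\,\bu\partial_\bu+2|w|^2\partial_y$. The annihilator of the Hessian has dimension $(m-\rho)(m-1)+\binom\rho2+2$, so \eqref{E:KT} is attained. With $i=\rho+1$, we get $d=\fM-im+\binom i2$ for $n\ge3$, and one more for $n=2$.
\end{proof}

\subsection{Linear sections of cones}
Let $0\le i<m$ and $r=m-i$. Let $\Phi$ be an $(N+i)$-dimensional space of functions of $(t,w)\in\R\times\R^i$ that contains $1$ and the coordinates. We call $\Phi$ {\sl admissible} if $i$ of its elements cut out transversally a curve $w=w(t)$ on which $\Phi$ restricts to an $N$-dimensional space with non-vanishing Wronskian.

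Introduce further variables $v\in\R^r$. The $n$-jet of a curve near the given one annihilates an $m$-dimensional subspace of $\Phi\oplus\langle v^1,\dots,v^r\rangle$. This subspace cuts out a curve with the same $n$-jet. The curves so obtained are the solutions of a system \eqref{E:ode}, which we denote by $\cE_\Phi$. They are linear sections of the cone over the submanifold of $\mathbb P^{n+i}$ parametrized by $\Phi$.

Let $\fa(\Phi)$ be the projective symmetry algebra of that submanifold. It consists of the vector fields $\xi$ such that $(\xi+\chi)\Phi\subset\Phi$ for some function $\chi$, the {\sl multiplier}. A function that multiplies $\Phi$ into itself is constant, so $\chi$ is unique up to a constant.

\begin{lem}\label{L:cone}
At a point of $\cE_\Phi$ where the jet of $v$ vanishes, $v\partial_v$ grades the symmetry algebra as $\ff_{(-1)}\oplus\ff_{(0)}\oplus\ff_{(1)}$, and
\[
\dim\ff_{(-1)}+\dim\ff_{(0)}=\fL_i+\dim\fa(\Phi).
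\]
Moreover, $\ff_{(1)}=0$ unless $\Phi\zeta\subset\fa(\Phi)$ for some vector field $\zeta\ne0$.
\end{lem}

\begin{proof}
The fields $\varphi\,\partial_{v^\alpha}$ with $\varphi\in\Phi$, the linear fields $v^\alpha\partial_{v^\beta}$, and the fields $\xi-\chi v\partial_v$ with $\xi\in\fa(\Phi)$ are projective. So they are symmetries. The field $v\partial_v$ lies in the isotropy. Up to sign, it acts on the associated graded of $\ff$, a subspace of $\g$, as a projection of rank $r$ in $\gl(W)$ does. Its eigenvalues on $\ff$ are therefore $0$ and $\pm1$, and the non-zero ones have multiplicity at most $r(N+i)$. Its generalized eigenvectors are smooth, hence homogeneous polynomials in $v$. In particular $\ff_{(-1)}=\Phi\otimes\R^r$.

An element $\xi+(M(t,w)v)\partial_v$ of $\ff_{(0)}$ normalizes $\ff_{(-1)}$. So the trace-free part of $M$ is constant, and $\xi\in\fa(\Phi)$. Thus $\dim\ff_{(0)}=r^2+\dim\fa(\Phi)$, and $r^2+r(N+i)=\fL_i$.

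An element of $\ff_{(1)}$ has the form $\sum v^\alpha\zeta_\alpha+q\,\partial_v$, with $q$ quadratic in $v$. Bracketing with $\ff_{(-1)}$ gives $\Phi\zeta_\alpha\subset\fa(\Phi)$. If all $\zeta_\alpha=0$, then both $\partial q/\partial v^\alpha$ and $t\,\partial q/\partial v^\alpha$ have constant coefficients, so $q=0$.
\end{proof}

In particular, $d=\fL_i+\dim\fa(\Phi)$ whenever $\dim\fa(\Phi)<N+i$.

\begin{prop}\label{P:L}
We have $\fL_i\in\fD$ for $0\le i<m$, and $\fD'\subset\fD$.
\end{prop}

\begin{proof}
Let $\Phi=\Phi'\oplus\langle e^h\rangle$, where $\Phi'=\V_{n-1}\oplus\langle w^1,\dots,w^i\rangle$ and $h$ is a polynomial depending on $t$. A curve $w=\text{const}$ shows that $\Phi$ is admissible. Applying $\xi+\chi$ to $1$ and to the coordinates $y$, we find
\[
\chi=\chi_0+c\,e^h,\qquad\xi=\xi_0+e^h\xi_1,\qquad\xi_0(y)=\ell_y-\chi_0y,\qquad\xi_1(y)=c_y-cy,
\]
where $\chi_0,\ell_y\in\Phi'$ and $c,c_y\in\R$. Applying it to $e^h$ gives
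\begin{equation}\label{E:h}
\xi_1(h)+c=0,\qquad\xi_0(h)+\chi_0=\text{const}.
\end{equation}
Take $h=t^N+\sum_\alpha(w^\alpha)^{(\alpha+1)N}$. The terms $\chi_0$ and $\xi_0(y)\partial_yh$ then occupy disjoint ranges of degrees, and so do $c$ and the terms $\xi_1(y)\partial_yh$. Hence $\fa(\Phi)=0$ and $d=\fL_i$.

The values $\fM$ and $\fM-2$ are known \cite{KT22}, and $\fM-3=\fL_0$. Since $\fL_1=\fM-m-n-4$, it remains to treat $i=1$ and realize the following values of $\dim\fa(\Phi)$: all of $1,\dots,n+1$; $n+3$ for $n\ge3$; $6$ for $n=2$; and $6$ and $8$ for $n=4$.

Let $n\ge3$ and $\Phi=S\oplus\langle w,tw+g(t)\rangle$. Here $S\ni1,t$ is an $n$-dimensional space of entire functions of $t$, and $g$ is entire. A curve $(t-t_0)w+g=\text{const}\ne g(t_0)$ shows admissibility. The second fundamental forms of the surface span $\langle dt^2,dt\,dw\rangle$, so each $\xi\in\fa(\Phi)$ preserves the rulings, and $\xi(t)=\theta(t)$. The multiplier is affine in $w$, and its $w$-coefficient multiplies $S$ into $\langle1,t\rangle$. So $\chi=\chi(t)$, and $\theta\partial_t+\chi$ preserves $S$. Write
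\[
(\xi+\chi)w=c_1w+c_2(tw+g)+p,\qquad p\in S.
\]
The remaining condition is $(\xi+\chi)(tw+g)\in\Phi$.

If $S=\V_{n-1}$, then $\theta=\theta_0+\theta_1t+\theta_2t^2$ and we may take $\chi=-(n-1)\theta_2t$. The condition becomes
\[
c_2=-\theta_2,\qquad\theta g'-(n\theta_2t+\theta_1+c_1)g+tp\in\V_{n-1}.
\]
For $g=e^{t^2},\,e^t,\,t^{n+1},\,0$, we get $\dim\fa(\Phi)=n-1,\,n,\,n+1,\,n+3$ respectively. We call the case $g=0$ the {\sl scroll}. There the fields with $\theta=0$ form a space of dimension $n$, so no $\Phi\zeta$ lies in $\fa(\Phi)$.

Next let $1\le k\le n-2$, $L=n-1-k$, $S=\V_k\oplus\langle e^{t^2},\dots,e^{Lt^2}\rangle$ and $g=e^{nt^2}$. We have $\chi\in S$ and $\theta+t\chi\in S$. Applying $\theta\partial_t+\chi$ to $e^{Lt^2}$ gives $2Lt\theta+\chi=\text{const}$. So $t\theta\in S$, and $\theta$ is a polynomial. Applying the operator to $t^k$ then gives $\theta=0$. The remaining condition is $c_1=c_2=0$ and $p\in\V_{k-1}$, so $\dim\fa(\Phi)=k$.

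The quadric $\V_1\otimes\langle1,w\rangle$ (for $n=2$) and the surface $\V_2\otimes\langle1,w\rangle$ (for $n=4$) have $\fa(\Phi)=\fsl_2\times\fsl_2$. The Veronese surface, given by all quadratic polynomials (for $n=4$), has $\fa(\Phi)=\fsl_3$. All three are admissible, by the curves $tw=1$, $t^2w=1$ and $w=t^2$. By inspection, these algebras contain no $\Phi\zeta$.

Finally let $n=2$. For $h=t^3+w$ and $h=t^2+w$, the equations \eqref{E:h} give dimensions $1$ and $2$. The Cayley cubic $\langle1,t,w,tw+t^3\rangle$ admits $\partial_w$, $\partial_t-3t\partial_w$ and $t\partial_t+2w\partial_w$. It is neither a cone nor a quadric, so it admits no more, by Lemma \ref{L:surf} below.
\end{proof}

\begin{rem}\label{R:V}
For $n=4$, the cone over the Veronese surface gives $d=\fM-m$. For $m\ge4$, the proof of Theorem \ref{T:bands} shows that its isotropy contains $\sY$. None of the modules listed for $n=4$ in \cite[Table 6]{KT22}, following \cite{DM}, allows this. For that reason we do not assume that this list is complete, and we verify $\fM-1\notin\fD$ again in Lemma \ref{L:M1}.
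\end{rem}

\subsection{Proof of Theorem \ref{T:gaps}}
The hypothesis gives $m\ge4(i+1)$, and both endpoints are realized by Propositions \ref{P:U} and \ref{P:L}. Suppose that $\fU_{i+1}<d<\fL_i$. Then $\fM-d\le(i+1)m\le m^2/4$. By Theorem \ref{T:bands}, $\fL_k\le d\le\fU_k$ for some $k\le m$, and $k>i+1$ by the assumption on $d$. We have $\delta_k\le k^2/2$, and $km-k^2/2$ increases for $k\le m$. Hence
\[
d\le\fM-(i+2)m+\tfrac12(i+2)^2\le\fU_{i+1}.
\]
The last inequality holds because $\frac12(i+2)^2-\delta_{i+1}\le\frac32i+3\le m$. This is a contradiction. \qed

\subsection{Systems with exponential right-hand side}

\begin{prop}\label{P:exp}
The following integers belong to $\fD$.
\begin{enumerate}
\item[(a)] $Nm+(m-a-\rho)(m-b-\rho)+\rho^2-\rho-s$, where $1\le a,b\le m$, $a\le s\le aN$, and either $\rho=0$, or $\rho\ge1$ and $a+b+2\rho\le m$.
\item[(b)] $Nm+(m-1)(m-b)+e$, where $1\le b<m$ and $e\in\{0,1,2\}$.
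\end{enumerate}
\end{prop}

\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis of $W$. Choose a set $J$ of $b$ indices and $2\rho$ further indices $x_l,y_l$. If $\rho>0$, take these and $1,\dots,a$ to be all distinct. Let $h$ be a polynomial in $t,\bu,\dots,\bu_n$ that depends on $\bu_1,\dots,\bu_n$, and put
\[
\mathbf f=\sum_{\beta\in J}e^{\beta h}e_\beta+e^{-h}\sum_{l=1}^\rho u^{x_l}_n\,e_{y_l}.
\]
The determining equation of a point symmetry $\xi$ is a combination of powers of $e^h$, with coefficients polynomial in $\bu_1,\dots,\bu_n$. So each coefficient vanishes. The coefficient of $1$ says that $\xi$ is a symmetry of the trivial system. Thus $\xi(t)=\theta\in\V_2$ and
\[
\xi(\bu_k)=A\bu_k+(\tfrac n2-k)\theta'\bu_k+\tfrac k2(N-k)\theta''\bu_{k-1}+P^{(k)},\qquad A\in\gl(W),\ P\in V.
\]
The coefficient of $e^{\beta h}$ gives $Ae_\beta=\big((\frac n2+1)\theta'+\beta\,\xi(h)\big)e_\beta$. In particular, $\xi(h)$ is an affine function of $t$.

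(a) Choose $0\le k_\alpha\le n$ with $\sum_{\alpha=1}^a(N-k_\alpha)=s$, and take
\[
h=t^3+\sum_{\alpha=1}^a(u^\alpha_{k_\alpha})^{2\alpha}+(u^1_n)^{2a+2}.
\]
Comparing degrees in the jet variables gives $\xi(u^\alpha_{k_\alpha})=0$, and then $\theta=0$. So the rows $1,\dots,a$ and the columns $\beta\in J$ of $A$ vanish, and $\deg P^\alpha<k_\alpha$. The coefficient of $e^{-h}$ gives $\deg P^{x_l}<n$. It also says that the rows $x_l$ and the columns $y_l$ of $A$ vanish outside two equal diagonal blocks of size $\rho$. These conditions are sufficient, and the count follows.

(b) Take $\rho=0$, $J=\{2,\dots,b+1\}$, and $h=(u^1_{n-1})^2$, $(u^1_n)^2$ or $u^1_n$. The conditions are $\theta''=0$, that the first row and the columns $\beta\in J$ of $A$ take prescribed values, and respectively two, one or no linear conditions on $P^1$.
\end{proof}

\section{Completeness of the list of gaps}\label{S:rest}

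\subsection{Projective surfaces}
Let $i=1$. We call $\Phi$ a {\sl cone} if it has the form $S\oplus\langle w\rangle$, with $S$ a space of functions of $t$, after division by a function and a change of coordinates, possibly complex. In that case $v^1\partial_w$ is a complex symmetry of $\cE_\Phi$, so $\ff_{(1)}\ne0$.

\begin{lem}\label{L:surf}
Suppose that $\Phi$ is not a cone near a generic point, and put $c=\dim\fa(\Phi)$. If $n=2$, then $c\le3$ unless $\Phi$ is a quadric, for which $c=6$. If $n\ne2,4$, then $c\ne n+2$.
\end{lem}

\begin{proof}
Assume that $n=2$ and $c\ge4$, or that $n\ne2,4$ and $c=n+2$. If $\fa(\Phi)$ is transitive, then it and $\Phi$ are analytic in suitable coordinates, and we complexify. By Lie's classification \cite[Tables 1--3]{Ol95}, a planar algebra of dimension $c\ge4$ is of one of the following types in suitable coordinates.
\begin{enumerate}
\item[(A)] It contains the special affine algebra, and $c\le8$.
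\item[(B)] It contains $\partial_t$ and $t\partial_t$, and $c\le6$. If $c=5$, it also contains $t^2\partial_t$.
\item[(C)] It contains $D\partial_w$, where $D$ is a space of functions of $t$ of dimension $k\ge\max(2,c-4)$. If $k\le c-3$, then $D=\V_{k-1}$, and the algebra contains $\partial_t$ and $2t\partial_t+(k-1)w\partial_w$.
\end{enumerate}
Intransitive algebras are of type (C) with $k\ge c-1$, also in the smooth setting. By Lie's theorem, any solvable subalgebra has a common eigenvector in $\Phi_\C$. After we divide by it, that subalgebra acts without multipliers.

(A) Normalize a Borel subalgebra in this way. The translations then act nilpotently. Commutators with them are trace-free, so all the linear fields have constant multipliers. Hence $\Phi$ consists of all polynomials of degree at most $l$, for some $l$. Since $4\le n+2\le8$, we get $n=4$, which is excluded.

(B) Here $n\le3$, and $\Phi=\bigoplus_l\Phi_l\,t^l$, where $\Phi_0\supset\Phi_1\supset\dots$ are spaces of functions of $w$. For $n=2$, the dimensions $(3,1)$ and $(2,1,1)$ give cones, and $(2,2)$ gives the quadric. For $n=3$, the field $t^2\partial_t$ has multiplier $-jt$ for a constant $j$. It gives $\Phi_l\subset\Phi_{l+1}$ for $l\ne j$, so all non-zero $\Phi_l$ coincide. Then $\dim\Phi=5$ is a product of two integers greater than one, which is impossible.

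(C) Since $k\ge2$, the fields of $D\partial_w$ have no joint eigenfunction with a non-zero eigenvalue. So $\Phi$ consists of polynomials in $w$, of maximal degree $s\ge1$. Let $\Phi_l$ be the space of coefficients of $w^l$ in the elements of degree at most $l$. Then $D\Phi_l\subset\Phi_{l-1}$. Orders of vanishing at a generic point show that $\dim\Phi_{l-1}\ge\dim\Phi_l+k-1$ for $1\le l\le s$.

If $s\ge2$, then $n+2\ge3k\ge\max(6,3n-6)$, which forces $n=4$. So $s=1$, and $\dim\Phi_1\ge2$ because $\Phi$ is not a cone. From $n+2\ge k+2\dim\Phi_1-1$ and $k\ge\max(2,n-2)$, we get $n\ge3$, $\dim\Phi_1=2$ and $k\le n-1=c-3$.

We may therefore let $\partial_t$ and $2t\partial_t+(k-1)w\partial_w$ act without multipliers as well. Then $\Phi$ is spanned by weighted homogeneous polynomials, and $\Phi_0=\V_{n-1}$, $\Phi_1=\V_1$. A power of $t$ with the weight of $w$ or $tw$ lies in $\V_{n-1}$. So $\Phi$ is the scroll, and $c=n+3$, a contradiction.
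\end{proof}

\begin{lem}\label{L:hyp}
Suppose that $\fh=\Hom(W,K)$ for a hyperplane $K$. Then the system is equivalent to some $\cE_\Phi$ with $i=1$, where $\Phi$ is not a cone and $d=\fL_1+\dim\fa(\Phi)$.
\end{lem}

\begin{proof}
Choose a splitting $W=U\oplus K$, so that $\gl(K)\subset\fh$. Restrict the exponential map of $\omega$ at $u$ to $\R\sX\oplus(1\otimes W)$ and project to $J^0(\R,\R^m)$. This gives coordinates $(t,w,v)$ in which $\gl(K)$ acts linearly on $v$ and the $t$-axis is a solution.

By \eqref{E:normal}, $\ff(u)$ contains $(\V_n\otimes K)\oplus\Hom(U,K)$, and it meets $\Hom(K,U)$ trivially. So $\ff_{(1)}=0$ and $\ff_{(-1)}=\Phi\otimes K$, where $\Phi$ is a space of functions of $(t,w)$ of dimension $N+1$. The part $\V_n\otimes K$ shows that $\Phi$ realizes all $n$-jets along the axis. The part $\Hom(U,K)$ gives an element of $\Phi$ with zero $n$-jet along the axis and non-zero $w$-derivative.

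Solutions on which the jet of $v$ vanishes stay in $v=0$, by $\gl(K)$-invariance. Their translates by $\ff_{(-1)}$ give all nearby solutions. If $\varphi\in\Phi$ has zero $n$-jet along a solution, then $\varphi$ vanishes on it, by uniqueness of solutions. So, after rescaling $v$ and changing coordinates, $\Phi$ is admissible and the system is $\cE_\Phi$. Lemma \ref{L:cone} completes the proof.
\end{proof}

\begin{lem}[{\cite[Thm.~1.1]{KT22}}]\label{L:M1}
$\fM-1\notin\fD$.
\end{lem}

\begin{proof}
Suppose that $d=\fM-1$, and choose $u$ with $\kappa(u)\ne0$. No element $\sZ+c\sY$ lies in $\ff^0$. So the orbit is open and $\ff^0$ contains $\sY$, $\sH$ and $\fsl(W)$. If $m\ge3$, Lemma \ref{L:gl} gives $\sZ\in\ff^0$, a contradiction.

Let $m=2$. Invariance under $\sH$ and $\fsl(W)$ leaves only $W$-degree $2$ in $\kappa$, so $\partial_V\kappa=0$ by \eqref{E:Bianchi}. It also forces $\mu\equiv0$, so $\kappa(V^+,V^+)$ has no $\sX$-component. The $\fsl_2$-part of $\kappa$ is $\det(w,w')\,Q(p,q)$, where $Q$ is a symmetric $\fsl_2$-map to $\fsl_2\cong\V_2$. If $Q\ne0$, then $n$ is odd and $Q$ is a multiple of the transvectant of order $n-1$. But then $Q(t,t^{n-2})$ has a non-zero $\sX$-component. So $Q=0$, and $\kappa=0$ by Lemma \ref{L:Sp}(a), a contradiction.
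\end{proof}

\subsection{Proof of Theorem \ref{T:list}}
We have $\fD'\subset\fD$ by Proposition \ref{P:L}. Let $d\in\fD$ with $d>\fU_2$. For $m=2$ we have $\fU_2\ge\fM-3$, and Lemma \ref{L:M1} gives $d\in\fD'$. Let $m\ge3$.

In type I, the tensor $\tau(u)$ of Lemma \ref{L:first}(a) is annihilated by the image of $\ff^0$ in $\g_0$. Its annihilator has dimension at most $m^2-2m+3$, the value on a highest weight vector \cite[Table 7]{KT22}. By \eqref{E:YX}, $\sY\in\ff^0$ only if $n=2$. So $d\le\fU_2$, which is excluded.

In type II, Theorem \ref{T:bands} gives $i\le1$, since $\fM-im+\binom i2\le\fU_2$ for $2\le i\le m$. If $i=0$, then $d\ge\fM-3$, and Lemma \ref{L:M1} applies. If $i=1$, then $\fL_1\le d\le\fU_1$, and Lemmas \ref{L:hyp} and \ref{L:surf} exclude the values of this interval that are not in $\fD'$.

Now let $m\le n+5=N+4$. We apply Proposition \ref{P:exp} with $\rho=0$.
\begin{itemize}
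\item The choice $b=m$ gives $[0,Nm-1]$.
\item The choice $a=2$ gives $[Nm-2N,\ \fM-3m-3]$, because $2N-1\ge m-2$.
\item The choice $a=1$, together with part (b), gives $\fM-2m-2+[-N,2]$ for $b=1$. If $m\ge3$, it also gives $\fM-3m-1+[-N,2]$ for $b=2$.
\end{itemize}
As $m\le N+4$, these intervals cover $[0,\fM-2m]$. The remaining values up to $\fU_2$ come from Proposition \ref{P:U}. \qed

\subsection{Proof of Theorem \ref{T:asy}}
Fix $i\le m$. In Proposition \ref{P:exp}(a), put $j=a+b=i-2\rho$. The dimension obtained there is
\[
(\fM-im-3)+\rho(i-1)+(ab-s).
\]
As $s$ runs from $a$ to $3a$, the number $ab-s$ covers $[a(b-3),a(b-1)]$. For $j/2\le a<j$, consecutive intervals overlap, and their union contains $[0,\frac14j^2-j]$. This contains $[0,i]$ once $j\ge2\sqrt i+4$. Letting $\rho$ vary, we obtain an absolute constant $C$ such that
\begin{equation}\label{E:cover}
(\fM-im-3)+\big[0,\ \tfrac12i^2-Ci^{3/2}\big]\subset\fD\qquad(1\le i\le m).
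\end{equation}

The intervals $I_i=(\fM-im-3)+[0,m-1]$, for $1\le i\le m$, partition $[Nm,\fM-4]$. We have already seen that $[0,Nm-1]\subset\fD$. By \eqref{E:cover}, $I_i\subset\fD$ for $i\ge\sqrt{2m}+O(m^{1/4})$, which proves the first claim.

For smaller $i$, the part of $I_i$ that lies neither in \eqref{E:cover} nor strictly between $\fU_i$ and $\fL_{i-1}$ has $O(i^{3/2})$ elements. These add up to $O(m^{5/4})$. The gaps of Theorem \ref{T:gaps} contain
\[
\sum_{i\ge1}\max\big(0,\ m-(i-1)N-\delta_i-4\big)=\tfrac{2\sqrt2}3m^{3/2}+O(m)
\]
integers. This proves the second claim. \qed

\begin{thebibliography}{99}
\bibitem{BLP} V.~M. Boyko, O.~V. Lokaziuk, R.~O. Popovych, {\em Admissible transformations and Lie symmetries of linear systems of second-order ordinary differential equations}, arXiv:2105.05139.
\bibitem{CDT} A.~\v Cap, B.~Doubrov, D.~The, {\em On C-class equations}, arXiv:1709.01130.
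\bibitem{CS} A.~\v Cap, J.~Slov\'ak, {\em Parabolic Geometries I}, Amer. Math. Soc., 2009.
\bibitem{DKM} B.~Doubrov, B.~Komrakov, T.~Morimoto, {\em Equivalence of holonomic differential equations}, Lobachevskii J. Math. {\bf 3} (1999), 39--71.
\bibitem{DM} B.~Doubrov, A.~Medvedev, {\em Fundamental invariants of systems of ODEs of higher order}, Differential Geom. Appl. {\bf 35} (2014), 291--313.
\bibitem{Dy} E.~B. Dynkin, {\em Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) {\bf 6} (1957), 245--378.
\bibitem{KT22} J.~A. Kessy, D.~The, {\em Symmetry gaps for higher order ordinary differential equations}, J. Math. Anal. Appl. {\bf 516} (2022); arXiv:2110.03954.
\bibitem{KT23} J.~A. Kessy, D.~The, {\em On uniqueness of submaximally symmetric vector ordinary differential equations of C-class}, SIGMA {\bf 19} (2023), 058.
\bibitem{KrT} B.~Kruglikov, D.~The, {\em The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. {\bf 723} (2017), 153--215.
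\bibitem{Mann} L.~N. Mann, {\em Gaps in the dimensions of isometry groups of Riemannian manifolds}, J. Differential Geom. {\bf 11} (1976), 293--298.
\bibitem{Med} A.~Medvedev, {\em Third order ODEs systems and its characteristic connections}, SIGMA {\bf 7} (2011), 076.
\bibitem{Ol95} P.~J. Olver, {\em Equivalence, Invariants, and Symmetry}, Cambridge Univ. Press, 1995.
\bibitem{Ol99} P.~J. Olver, {\em Classical Invariant Theory}, Cambridge Univ. Press, 1999.
\bibitem{Pec} V.~Pecastaing, {\em On two theorems about local automorphisms of geometric structures}, Ann. Inst. Fourier {\bf 66} (2016), 175--208; arXiv:1402.5048.
\bibitem{Singer} I.~M. Singer, {\em Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. {\bf 13} (1960), 685--697.
\bibitem{Su} H.~J. Sussmann, {\em Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. {\bf 180} (1973), 171--188.
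\end{thebibliography}
\end{document}
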